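# Combinatorial n-fold integer programming, one brick at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop, Koutecký and Mnich showed that combinatorial $n$-fold integer programs with a separable convex objective can be solved in time $t^{O(r)}(\Delta r)^{O(r^2)}O(n^3L)$, plus one call to an oracle for the continuous relaxation. We give a short, self-contained proof, which also replaces $n^3$ by $n^2$ and needs no such oracle. The algorithm halves the step size of one brick at a time and restores optimality with one shortest-path computation. The analysis is a single exchange argument. Its only outside facts are Cramer's rule and that a linear function attains its minimum over a polytope at a vertex.

## 1. The theorem

Let $n,r,t\ge1$. Let $D\in\mathbb Z^{r\times t}$ have columns $D_1,\dots,D_t$, and let $\Delta$ be one plus the largest absolute value of an entry of $D$. A vector $x\in\mathbb Z^{nt}$ consists of $n$ *bricks* $x^1,\dots,x^n\in\mathbb Z^t$. We write $e^i_j$ for the unit vector of coordinate $j$ in brick $i$.

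A *combinatorial $n$-fold integer program* is

$$
\min\Big\{f(x)\ :\ \sum_{i=1}^n Dx^i=b^0,\quad \sum_{j=1}^t x^i_j=b^i\ \ (1\le i\le n),\quad l\le x\le u,\quad x\in\mathbb Z^{nt}\Big\}. \tag{P}
$$

Here $b^0\in\mathbb Z^r$, $b^1,\dots,b^n\in\mathbb Z$ and $l,u\in\mathbb Z^{nt}$. The objective $f(x)=\sum_{i,j}f^i_j(x^i_j)$ is given by an evaluation oracle. Each $f^i_j\colon\mathbb Z\to\mathbb Z$ is convex, that is, its increments are nondecreasing.

As in [1], $L$ is the binary encoding length of $b$, $l$, $u$ and $\max_{l\le x\le u}|f(x)|$. Time counts arithmetic operations, comparisons and evaluations of $f$.

**Theorem.** *One can find an optimal solution of (P), or decide that (P) is infeasible, in time*

$$t^{O(r)}(\Delta r)^{O(r^2)}\,O(n^2L).$$

This implies the main theorem of Knop, Koutecký and Mnich [1], whose bound is $t^{O(r)}(\Delta r)^{O(r^2)}O(n^3L)$ plus the time to solve the continuous relaxation of (P).

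## 2. Previous proofs, and what is new

The proof in [1] follows the Graver-basis augmentation method of Hemmecke, Onn and Romanchuk [2]. Eisenbrand, Hunkenschröder and Klein [3] streamlined this method using the Steinitz lemma. They allow general blocks and replace $t^{O(r)}$ by a polynomial in $t$. See also [4] and the systematic treatment in [5].

Near-linear dependence on $n$ is also known. For linear objectives, see Cslovjecsek et al. [6]. For separable convex objectives, Hunkenschröder, Koutecký, Levin and Vu [7] obtain time $N\log N\,\log\max(\|u-l\|_\infty,\|b\|_\infty)$ times a function of the parameters, where $N=nt$. They refine the scale of one variable at a time, and use a sensitivity theorem and a dynamic data structure.

There are elementary algorithms for combinatorial $n$-fold programs without upper bounds [8, 9]. They have a factor $n^{O(r)}$ and do not cover the objectives in (P), so they do not imply the theorem of [1].

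The proofs that do cover (P) all use dynamic programming and a slack-variable start, as ours does. They differ in what else they need.

| Proof | Why a short step suffices | Why few steps suffice |
|---|---|---|
| [1] | Graver bases, and bounds on the Graver complexity of $n$-fold matrices | Convergence of Graver-best augmentation, a proximity theorem, and the relaxation oracle |
| [3] | Graver bases, and the Steinitz lemma | The integer Carathéodory theorem, geometric decay of the objective gap, and proximity to the relaxation (to get a single factor $L$) |
| [7] | Graver norm bounds, and a sensitivity theorem built on them | Scaling, one variable at a time |
| Here | One vertex of a polytope, and Cramer's rule | Scaling, one brick at a time |

**What is new.** The contribution is the proof; we claim no record running time. The new step is Lemma 2, which refines a whole brick at once. Since all coordinates of a brick share one step size, the difference of two solutions splits into transfers between two coordinates. If there are many transfers, we take one small zero-sum combination of their types *twice*. The result lies on the old, coarser grid, where the old solution is optimal.

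This one observation replaces both the Graver norm bound and the sensitivity or convergence theorem built on it. We need no Graver bases, Steinitz lemma, integer Carathéodory theorem or continuous relaxation, and we never measure progress in the objective.

**What is borrowed.** Scaling for separable convex objectives follows Hochbaum and Shanthikumar [10], and refining the scale piece by piece is the idea of [7]. Adding a vector to one optimum and subtracting it from another is the exchange pattern of Cook, Gerards, Schrijver and Tardos [11]. Lemma 1 is a form of the classical bound on zero-sum sequences by circuits (compare [12, Lemma 3.20]). Transfers and the prefix-sum dynamic program appear in [1], and the slack-variable start is folklore. No result from these sources is assumed below.

## 3. The proof

Put

$$Q=(r+1)!\,(4\Delta)^r,\qquad K=24\,t^2Q .$$

### 3.1 A long zero sum contains an even one

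**Lemma 1.** *Let $w_1,\dots,w_m\in\mathbb Z^r$, not necessarily distinct, where $m\ge1$ and $\|w_a\|_\infty\le4\Delta$ for all $a$. Let $\lambda_1,\dots,\lambda_m$ be positive integers with $\sum_a\lambda_aw_a=0$ and $M:=\sum_a\lambda_a\ge 2mQ$. Then there are even integers $0\le\nu_a\le\lambda_a$, not all zero, with $\sum_a\nu_aw_a=0$.*

*Proof.* The polytope

$$\Big\{\mu\in\mathbb R^m_{\ge0}\ :\ \sum_a\mu_aw_a=0,\ \ \sum_a\mu_a=1\Big\}$$

contains $\lambda/M$. Let $\mu$ be a vertex that minimizes $\sum_a\mu_a/\lambda_a$. This function has value $m/M$ at $\lambda/M$, and its terms are nonnegative. Hence, for every $a$,

$$\frac{\mu_a}{\lambda_a}\le\frac mM\le\frac1{2Q}.$$

The nonzero coordinates of a vertex solve a nonsingular square subsystem of the $r+1$ equations. Let $q$ be the absolute value of its determinant. Expanding the determinant gives $1\le q\le Q$, and $q\mu$ is integral by Cramer's rule. Take $\nu=2q\mu$. ∎

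### 3.2 Refining one brick moves the optimum only a little

For integers $\sigma\ge1$ and $0\le p\le n$, define the grid

$$\Lambda_{\sigma,p}=(\sigma\mathbb Z^t)^{p}\times(2\sigma\mathbb Z^t)^{n-p}.$$

Thus the first $p$ bricks move in steps of $\sigma$, and the others in steps of $2\sigma$. Call a feasible point $x$ of (P) *$\Lambda$-optimal* if it minimizes $f$ over the feasible points of $x+\Lambda$.

**Lemma 2.** *Let $1\le p\le n$, and let $x$ be $\Lambda_{\sigma,p-1}$-optimal. Then some $\Lambda_{\sigma,p}$-optimal point $y\in x+\Lambda_{\sigma,p}$ satisfies $\|y-x\|_1\le K\sigma$.*

*Proof.* The feasible points of $x+\Lambda_{\sigma,p}$ form a finite set containing $x$. Among those that minimize $f$, choose $y$ with $\|y-x\|_1$ smallest. Suppose that $\|y-x\|_1>K\sigma$.

Let $s_i=\sigma$ for $i\le p$, and $s_i=2\sigma$ for $i>p$. The entries of $y^i-x^i$ are multiples of $s_i$ and sum to zero. Pairing positive with negative amounts in each brick, write $y-x$ as a sum of *transfers*

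$$s_i\,(e^i_j-e^i_k)\qquad\text{with } y^i_j>x^i_j\ \text{ and }\ y^i_k<x^i_k .$$

There is no cancellation in this sum. Each transfer has $\ell_1$-norm at most $4\sigma$, so there are more than $K/4=6t^2Q$ transfers.

Give this transfer the *type* $(j,k,\operatorname{sign}(i-p))$. The number $m$ of types that occur is at most $3t^2$. A transfer of type $a$ changes $\sum_iDx^i$ by $\sigma w_a$, where

$$w_a=(s_i/\sigma)(D_j-D_k)$$

depends only on the type and has $\|w_a\|_\infty\le4\Delta$. Let $\lambda_a$ be the number of transfers of type $a$. Since $x$ and $y$ are both feasible, $\sum_a\lambda_aw_a=0$.

Apply Lemma 1, pick $\nu_a$ transfers of each type $a$, and let $g$ be their sum. Then:

1. $g\neq0$, and each coordinate of $g$ lies between $0$ and the same coordinate of $y-x$, because there is no cancellation.
2. Each brick of $g$ sums to zero, and $\sum_iDg^i=\sigma\sum_a\nu_aw_a=0$.
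3. $g\in\Lambda_{\sigma,p-1}$. Only brick $p$ needs checking. There, transfers of the same type are identical, and we picked an even number of each type.

By 1, the points $x+g$ and $y-g$ lie coordinatewise between $x$ and $y$. Together with 2, this shows that both are feasible.

For a convex function $\varphi$ and integers with $0\le\gamma\le\beta-\alpha$, we have $\varphi(\alpha+\gamma)-\varphi(\alpha)\le\varphi(\beta)-\varphi(\beta-\gamma)$, since increments are nondecreasing. Apply this to each $f^i_j$, with $\{\alpha,\beta\}=\{x^i_j,y^i_j\}$ and $\gamma=|g^i_j|$. Summing gives

$$f(x+g)+f(y-g)\le f(x)+f(y).$$

By 3 and the optimality of $x$, we have $f(x+g)\ge f(x)$. Hence $f(y-g)\le f(y)$. But $y-g$ is a feasible point of $x+\Lambda_{\sigma,p}$, and by 1 it is closer to $x$ than $y$ is. This contradicts the choice of $y$. ∎

### 3.3 The new optimum is a shortest path

**Lemma 3.** *Let $1\le p\le n$. Given a $\Lambda_{\sigma,p-1}$-optimal point $x$, one can compute a $\Lambda_{\sigma,p}$-optimal point in time $t^{O(r)}(\Delta r)^{O(r^2)}O(n)$.*

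*Proof.* We look for a point $x+\sigma h$. We choose the coordinates $h^1_1,h^1_2,\dots,h^n_t$ in this order, and remember the running sums $c$ of the numbers $h^i_j$ and $v$ of the vectors $h^i_jD_j$.

Formally, take a digraph with $nt+1$ layers, each a copy of

$$\{(c,v)\in\mathbb Z\times\mathbb Z^r:\ \|(c,v)\|_\infty\le K\Delta\}.$$

The arcs between two consecutive layers correspond to one coordinate $(i,j)$. A vertex $(c,v)$ has an arc to a vertex $(c+\eta,\,v+\eta D_j)$ of the next layer if $\eta$ is an integer such that

- $|\eta|\le K$ and $l^i_j\le x^i_j+\sigma\eta\le u^i_j$;
- $\eta$ is even if $i>p$;
- $c+\eta=0$ if $j=t$.

This arc stands for the choice $h^i_j=\eta$ and costs $f(x+\sigma\eta e^i_j)-f(x)$.

Every path from $(0,0)$ in the first layer to $(0,0)$ in the last layer describes a feasible point $x+\sigma h\in x+\Lambda_{\sigma,p}$. By separability, the path costs $f(x+\sigma h)-f(x)$. The point $y$ of Lemma 2 is described by such a path, because it has $\|h\|_1\le K$, so its running sums stay in range. A cheapest path therefore gives a $\Lambda_{\sigma,p}$-optimal point.

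We find a cheapest path layer by layer, with $O(r)$ operations per vertex and value of $\eta$. As $K=24t^2(r+1)!(4\Delta)^r$, the total is

$$O\big(nt\,r\,(2K\Delta+1)^{r+2}\big)=t^{O(r)}(\Delta r)^{O(r^2)}O(n).\qquad∎$$

### 3.4 Proof of the theorem

**Optimizing from a feasible point $x$.** Let $S\ge1$ be the least power of two exceeding $\|u-l\|_\infty$. The algorithm is:

> For $\sigma=S,\,S/2,\,\dots,\,1$, and within each round for $p=1,\dots,n$, replace $x$ by the point computed in Lemma 3.

Initially $x$ is the only feasible point of $x+\Lambda_{S,0}$, so it is $\Lambda_{S,0}$-optimal. By Lemma 3 and the identity $\Lambda_{2\sigma,n}=\Lambda_{\sigma,0}$, the point $x$ is $\Lambda_{\sigma,p}$-optimal after step $(\sigma,p)$. The last grid is $\Lambda_{1,n}=\mathbb Z^{nt}$, so the final point is optimal for (P). There are $n(1+\log_2S)=O(nL)$ steps, which gives the stated time.

**Finding a feasible point.** If $l\not\le u$, or if some $b^i$ with $i\ge1$ lies outside $[\sum_jl^i_j,\sum_ju^i_j]$, then (P) is infeasible. Otherwise start from $x=l$ and greedily raise the entries of each brick, within their bounds, until they sum to $b^i$. Let $\rho=b^0-\sum_iDx^i$ be the remaining error.

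Form an auxiliary instance of (P) as follows.

- Replace $D$ by $(D\ \ I_r\ \ 0)$, where $0$ is a zero column. Use the bounds to fix the $r+1$ new variables of each brick to zero.
- Add one brick with prescribed sum $0$. Fix its first $t$ variables to zero, and bound its other variables $z\in\mathbb Z^{r+1}$ by $\|z\|_\infty\le\|\rho\|_1$.
- Take $\|z\|_1$ as the objective.

The point $x$ together with $z=(\rho,\,-\sum_k\rho_k)$ is feasible, so the algorithm above solves this instance. Its feasible points with $z=0$ are exactly the feasible points of (P). We thus obtain a feasible point of (P), or learn that there is none.

The auxiliary instance has parameters $n+1$, $r$, $t+r+1$ and $\max(\Delta,2)$. Since $\|\rho\|_1\le\|b^0\|_1+r\Delta(\|l\|_1+\|u\|_1)$, it needs $O(L+\log(r\Delta))$ rounds. So this run also fits in the stated time. ∎

## 4. Remark: removing the factor $t^{O(r)}$

The proof is complete. A small change also recovers the polynomial dependence on $t$ known from [3].

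Number the variables $1,\dots,nt$, and refine one variable at a time, as in [7]. The grids are now $(\sigma\mathbb Z)^p\times(2\sigma\mathbb Z)^{nt-p}$. In Lemma 2, cut each coordinate of $y-x$ into pieces of its own sign and step size. Within each brick, pair off opposite pieces of equal size. What remains is some pieces of size $2\sigma$ of one sign, and twice as many pieces of size $\sigma$ of the other sign. Group these into zero-sum triples.

Use the pairs and triples as transfers. Each transfer $\tau$ still has $\|\tau\|_1\le4\sigma$. Define its type to be the vector $\sum_iD\tau^i/\sigma$ together with the $p$-th coordinate of $\tau/\sigma$. There are at most $5(8\Delta+1)^r$ types, and a sum of evenly many transfers of each type again lies on the coarser grid.

So Lemma 2 holds with $K=40(8\Delta+1)^rQ$, which does not depend on $t$. In Lemma 3, require $\eta$ to be even for the variables after the $p$-th. Each round now has $nt$ steps, and the total time is $(\Delta r)^{O(r^2)}O(n^2t^2L)$.

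## References

1. D. Knop, M. Koutecký, M. Mnich. Combinatorial $n$-fold integer programming and applications. ESA 2017; *Math. Program.* 184 (2020). arXiv:1705.08657.
2. R. Hemmecke, S. Onn, L. Romanchuk. $n$-fold integer programming in cubic time. *Math. Program.* 137 (2013), 325–341.
3. F. Eisenbrand, C. Hunkenschröder, K.-M. Klein. Faster algorithms for integer programs with block structure. ICALP 2018. arXiv:1802.06289.
4. M. Koutecký, A. Levin, S. Onn. A parameterized strongly polynomial algorithm for block structured integer programs. ICALP 2018.
5. F. Eisenbrand, C. Hunkenschröder, K.-M. Klein, M. Koutecký, A. Levin, S. Onn. An algorithmic theory of integer programming. arXiv:1904.01361.
6. J. Cslovjecsek, F. Eisenbrand, C. Hunkenschröder, L. Rohwedder, R. Weismantel. Block-structured integer and linear programming in strongly polynomial and near linear time. SODA 2021.
7. C. Hunkenschröder, M. Koutecký, A. Levin, T. A. Vu. (Near)-optimal algorithms for sparse separable convex integer programs. IPCO 2025. arXiv:2505.22212.
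8. K. Jansen, K. Kahler, L. Pirotton, M. Tutas. New algorithm for combinatorial $n$-folds and applications. arXiv:2409.04212.
9. K. Jansen, F. Ohnesorge, B. Schumacher. Canonical truncation for mixed-integer and combinatorial $n$-fold optimization. arXiv:2611.16820.
10. D. S. Hochbaum, J. G. Shanthikumar. Convex separable optimization is not much harder than linear optimization. *J. ACM* 37 (1990), 843–862.
11. W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Math. Program.* 34 (1986), 251–264.
12. S. Onn. *Nonlinear Discrete Optimization.* European Mathematical Society, 2010.
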